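\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\setenumerate{label=\textup{(\arabic*)},noitemsep}
\setitemize{noitemsep}

\title{Partitions of planar triangulations into two connected sets and an
independent set: a tight bound for collinear sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
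Dujmovi\'c and Morin conjectured that a planar triangulation whose dual has a
cycle of length $\ell$ has a straight-line drawing with $\Omega(\ell)$ collinear
vertices. We disprove this conjecture and determine the correct order of
magnitude, which is $\ell/\log\ell$. Both bounds come from partitions of the
vertices into two connected sets and an independent set. Our counterexamples
have Hamiltonian duals. Our lower bound needs no assumption on the degrees, and
the collinear vertices can be chosen inside any prescribed set of faces met by
the dual cycle. It follows that $4$-connected planar graphs on $n$ vertices have
collinear sets of size $\Omega(n/\log n)$. By the recent proof of Barnette's
conjecture, so do $3$-colorable planar graphs.
\end{abstract}

\section{Introduction}

A set of vertices of a planar graph is \emph{collinear} if it lies on a line in
some crossing-free straight-line drawing. A cycle of a plane graph
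\emph{caresses} a face if it meets the boundary of that face in a single path.
Dujmovi\'c and Morin proposed the following link between these notions.

\begin{conjecture}[Dujmovi\'c--Morin, 2018~{\cite[Conjecture 1]{DM}}]\label{conj}
If the dual of a triangulation $T$ has a cycle of length $\ell$, then it has a
cycle caressing $\Omega(\ell)$ faces, and hence $T$ has a collinear set of size
$\Omega(\ell)$.
\end{conjecture}

Conversely, a collinear set of size $k$ yields a dual cycle of length
$\Omega(k)$~\cite{RV}. So the conjecture says that the two parameters agree up to
a constant factor in every triangulation. Collinear sets matter in graph drawing
because they are \emph{free}: a collinear set of size $k$ can be drawn on any $k$
prescribed points of the plane~\cite{DFGMR}. See~\cite{survey} for applications.

We study Conjecture~\ref{conj} as a problem on vertex partitions. A \emph{split}
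of a triangulation $T$ is a partition $(A,B)$ of its vertices into two nonempty
connected sets, called its \emph{sides}. By planar duality, splits correspond to
cycles of the dual, and the length of the cycle is the number of edges between
the sides. A vertex is \emph{touched} if it has a neighbor on the other side. It
is \emph{caressed} if it has neighbors on both sides and those on each side are
consecutive around it. This happens exactly when the dual cycle caresses the
corresponding face.

Cambie, Dross, Knauer, La and Valicov~\cite{CDKLV} approach the dual form of
Barnette's conjecture through CAI-partitions, in which an independent set is
removed so as to leave a connected acyclic set. We use a similar notion for
splits, and remove an independent set from both sides at once.

\begin{definition}[CCI-partition]
A partition $(A,B,I)$ of the vertices of a graph is a \emph{CCI-partition} if $A$
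and $B$ are nonempty and connected, $I$ is independent, and every vertex of $I$
has a neighbor in $A$ and a neighbor in $B$.
\end{definition}

Every way of distributing $I$ between $A$ and $B$ gives a split. The next two
observations show that CCI-partitions, caressed vertices and collinear sets
measure the same quantity up to constant factors.

\begin{observation}\label{obs:cci}
If $I$ is an independent set of vertices caressed by a split $(A,B)$, then
$(A\setminus I,B\setminus I,I)$ is a CCI-partition. In particular, any $k$
caressed vertices contain the independent set of a CCI-partition of size at least
$k/4$. Conversely, if $(A,B,I)$ is a CCI-partition, then the split $(A\cup I,B)$
caresses every vertex of $I$.
\end{observation}

\begin{observation}\label{obs:collinear}
The independent set of a CCI-partition of a triangulation is collinear. If a
triangulation has a collinear set of size $k$, then some split caresses at least
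$k-3$ vertices.
\end{observation}

\subsubsection*{Related work}

Every planar graph on $n$ vertices has a collinear set of size
$\Omega(\sqrt n)$~\cite{BDHLMW}. Linear bounds hold for planar graphs of
treewidth at most $3$ and for $3$-connected cubic planar graphs~\cite{DDFMR}. On
the other hand, the construction of Gr\"unbaum and Walther~\cite{GW} gives
triangulations whose collinear sets have size $O(n^{0.986})$, as noted by Ravsky
and Verbitsky~\cite{RV}.

The closest earlier result is that of Dujmovi\'c and Morin~\cite{DM}, who proved
the bound $\Omega(\ell/\Delta^4)$ for triangulations of maximum degree $\Delta$.
Observation~\ref{obs:collinear} is essentially contained in~\cite{DM,RV}. We also
take two ideas from~\cite{DM}: counting caressed faces as leaves of a tree, and
creating new ones by local changes to the cycle.

\subsubsection*{Our results}

Our positive result has no dependence on the degrees and applies to any set of
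touched vertices.

\begin{theorem}\label{thm:lower}
There is a constant $\gamma>0$ with the following property. If a split of a
triangulation $T$ touches every vertex of a set $X$ with $|X|\ge2$, then $T$ has
a CCI-partition $(A,B,I)$ with $I\subseteq X$ and $|I|\ge\gamma|X|/\log|X|$.
\end{theorem}

The logarithm cannot be removed, so both assertions of Conjecture~\ref{conj} are
false.

\begin{theorem}\label{thm:upper}
For every $k\ge0$ there is a triangulation $T_k$ with a Hamiltonian dual and with
$n$ vertices, where $(k+1)30^k\le n-3\le(k+2)30^k$, such that every split
caresses at most $60\cdot30^k+3$ vertices. Hence every collinear set of $T_k$ has
size $O(n/\log n)$.
\end{theorem}

Together, the two theorems give the correct form of the conjecture.

\begin{corollary}\label{cor:theta}
Let $f(\ell)$ be the largest integer such that every triangulation whose dual has
a cycle of length at least $\ell$ has a collinear set of size $f(\ell)$. Then
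$f(\ell)=\Theta(\ell/\log\ell)$.
\end{corollary}

The freedom to prescribe $X$ lets us pass to subgraphs. Part (2) below uses the
recent proof of Barnette's conjecture~\cite{OpenAI,Li}. Nothing else in this
paper depends on that proof.

\begin{corollary}\label{cor:classes}
Let $G$ be a planar graph that is \textup{(1)} a subgraph of a $4$-connected
planar graph, or \textup{(2)} $3$-colorable. Then every set of $m\ge2$ vertices
of $G$ contains a collinear set of size $\Omega(m/\log m)$.
\end{corollary}

\subsection*{Definitions and notation}

A \emph{triangulation} is a simple plane graph on at least four vertices all of
whose faces are triangles. It is $3$-connected. A \emph{$k$-vertex} is a vertex
of degree $k$. The \emph{link} of a vertex is the cycle formed by its neighbors
in their cyclic order.

Fix a split. A neighbor of $v$ is an \emph{own} neighbor if it is on the side of
$v$, and a \emph{foreign} neighbor otherwise. If $v$ has neighbors of both kinds,
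then its link falls into maximal paths of own neighbors and maximal paths of
foreign neighbors. These are the \emph{own} and \emph{foreign intervals} of $v$.
We write $c(v)$ for the number of own intervals, which is also the number of
foreign intervals. Thus $v$ is caressed if and only if $c(v)=1$.

A touched vertex is \emph{regular} if it has exactly two own intervals and each
of them is a single vertex. All other touched vertices are \emph{irregular}. A
regular vertex has degree at least $4$.

A split is \emph{trivial} if one side is a single vertex. It then caresses every
other touched vertex. In a non-trivial split every vertex has an own neighbor, so
$c(v)\ge1$ for every touched vertex $v$. A split \emph{separates} two vertices if
they are on different sides.

An edge $xy$ of a triangulation $T\ne K_4$ is \emph{contractible} if $x$ and $y$
have exactly two common neighbors. \emph{Contracting $y$ into $x$} then gives a
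triangulation, in which the merged vertex is called $x$.

\section{Proofs of Observations}

We begin with two facts that are used throughout.

\begin{observation}\label{obs:basic}
Let $(A,B)$ be a split and let $v\in A$.
\begin{enumerate}
\item Distinct own intervals of $v$ lie in distinct components of $T[A]-v$. In
particular, if $v$ is regular, then its two edges in $T[A]$ are bridges of
$T[A]$.
\item If $u$ is a regular own neighbor of $v$, then $\{u\}$ is an own interval of
$v$. Hence all neighbors of a regular vertex are touched, and a touched vertex
$v$ of a non-trivial split has at most $c(v)$ regular own neighbors.
\end{enumerate}
\end{observation}

\begin{proof}
A path of $T[A]-v$ between two own intervals would form with $v$ a cycle of
$T[A]$ that has a vertex of $B$ on each side. This is impossible, as $B$ is
connected. For (2), the two faces containing $uv$ have their third vertex in $B$,
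because $u$ is regular.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:cci}]
The two intervals of a vertex $v\in I$ avoid $I$, so $v$ has neighbors in both
$A\setminus I$ and $B\setminus I$. A path within one side that passes through $v$
can be rerouted along the own interval of $v$. Hence both sets are connected. The
bound $k/4$ follows from the Four Color Theorem.

For the converse, let $v\in I$. It has neighbors on both sides of $(A\cup I,B)$,
and $(A\cup I)\setminus\{v\}$ is connected. So $c(v)=1$ by
Observation~\ref{obs:basic}(1).
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:collinear}]
We use a theorem of Da Lozzo et al.~\cite{DDFMR}, see also~\cite[Theorem 2]{DM}:
a set of vertices of a plane graph is collinear if it lies on a Jordan curve that
enters some face and meets each closed edge in at most one point. The dual cycle
of $(A\cup I,B)$ crosses the edges from a vertex $v\in I$ to $B$ consecutively.
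Reroute this part of the cycle through $v$, inside the two faces in which the
part begins and ends. As $I$ is independent, this can be done for all $v\in I$ at
once, and it yields such a curve.

Now take a straight-line drawing with $k\ge1$ vertices on a horizontal line. We
may assume that the set $A$ of vertices strictly above the line is nonempty. Let
$B$ be its complement. Each inner vertex has a strictly higher and a strictly
lower neighbor, and the three outer vertices are pairwise adjacent. Hence $A$ and
$B$ are connected. At an inner vertex on the line, some but not all edges go
upwards, and those that do are consecutive. So this vertex is caressed.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

We derive Theorem~\ref{thm:lower} from two propositions, which are proved
afterwards. The first says that regular $4$-vertices are the only obstacle to a
linear bound.

\begin{proposition}\label{prop:four}
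Consider a non-trivial split. Let $Y$ be its set of touched vertices and $R$ its
set of regular $4$-vertices. If no split with touched set $Y$ caresses more than
$L$ vertices, then
\[
\sum_{v\in Y\setminus R}c(v)\le10^5L .
\]
\end{proposition}

Regular $4$-vertices on the same side form paths, and the vertices of such a path
have two common neighbors. Any split separating these two neighbors caresses the
whole path. We therefore consider weighted pairs of vertices that we wish to
separate.

\begin{definition}[Pair system]
A \emph{pair system} consists of a triangulation $T$ and a set $P$ of pairs of
distinct vertices, each with a positive weight. The vertices that belong to some
pair are called \emph{ends}. We require the following.
\begin{enumerate}[label=(S\arabic*)]
\item Every pair that is not an edge of $T$ is assigned a \emph{center}. This is
a $4$-vertex that is not an end and on whose link the two vertices of the pair
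are opposite. Distinct pairs have distinct centers.
\item Some split touches all ends.
\end{enumerate}
The \emph{value} of the system is the maximum, over all splits of $T$, of the
total weight of the separated pairs.
\end{definition}

Every single pair is separated by a trivial split, so no weight exceeds the
value.

\begin{proposition}\label{prop:double}
There is a constant $K$ with the following property. If a pair system has value
at most $\lambda$, total weight $w$, and all weights at least $\theta>0$, then
there is a pair system with value at most $\lambda$, total weight at least
$w-K\lambda$, and all weights at least $2\theta$.
\end{proposition}

We also need two elementary operations. Given a set $X$ and a split, call a
vertex \emph{pinned} if it is the only foreign neighbor of some vertex of $X$.

\begin{lemma}\label{lem:moves}
Let $T\ne K_4$, consider a split touching all of $X$, and let $y\notin X$.
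\begin{enumerate}
\item There are at most as many pinned vertices as caressed vertices in $X$.
\item If $y$ is caressed and not pinned, then moving $y$ to the other side gives
a split touching all of $X$.
\item At least two edges at $y$ are contractible.
\item If $xy$ is contractible and $x$ is on the side of $y$, then contracting $y$
into $x$ gives a split touching all of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex with exactly one foreign neighbor is caressed, which gives (1). In (2)
we obtain a split by Observation~\ref{obs:cci}, and every vertex of $X$ has a
foreign neighbor other than $y$. For (3), the neighbors of $y$ induce a
$2$-connected outerplanar graph, and such a graph has at least two vertices of
degree $2$. In (4) both sides stay connected and every vertex keeps a foreign
neighbor if it had one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t$ be the largest size of a set $I\subseteq X$ that occurs in a
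CCI-partition $(A,B,I)$. A trivial split at a neighbor of a vertex of $X$ shows
that $t\ge1$. It suffices to prove that $|X|=O(t\log 2t)$. Call a split
\emph{admissible} if it touches all of $X$.

We first show that $t$ remains an upper bound when a vertex $y\notin X$ is
contracted into a vertex $x$. Let $(A,B,I)$ be a CCI-partition of the contracted
graph. We extend it to $T$ without changing $I$. If $x\notin I$, put $y$ with
$x$. If $x\in I$, then all other neighbors of $x$ and $y$ are in $A\cup B$, and
we may assume that $x$ has a neighbor in $A$. If $y$ has a neighbor in $B$, put
$y$ in $B$. Otherwise $x$ has a neighbor in $B$ and $y$ has one in $A$, and we
put $y$ in $A$.

By repeated use of Lemma~\ref{lem:moves}(4), we may thus assume that
\begin{equation}\label{eq:reduced}
\text{in no admissible split does a contractible edge join a vertex outside $X$
to an own neighbor.}
\end{equation}
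By Observation~\ref{obs:cci}, no split caresses more than $4t$ vertices of $X$.
If $T=K_4$ or some admissible split is trivial, then $|X|\le4t+1$. Assume
otherwise. In an admissible split, a caressed vertex outside $X$ is pinned, by
\eqref{eq:reduced} and Lemma~\ref{lem:moves}(2),(3). So by
Lemma~\ref{lem:moves}(1), no admissible split caresses more than $8t$ vertices.

Fix an admissible split and define $Y$ and $R$ as in
Proposition~\ref{prop:four}. Then $S:=\sum_{v\in Y\setminus R}c(v)$ is $O(t)$.
The two own neighbors of a vertex of $R$ are non-adjacent, so the edges to them
are contractible. Hence $R\subseteq X$ by~\eqref{eq:reduced}. Let $P$ be the set
of edges joining two vertices of $R$ on the same side. By
Observation~\ref{obs:basic}(2) we have $2|R|\le2|P|+S$, and therefore
\begin{equation}\label{eq:X}
|X|\le|Y|\le|P|+2S .
\end{equation}

Give weight $1$ to each pair of $P$. We claim that this pair system has value at
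most $16t$. Suppose that some split separates $uv\in P$, and let $p,q$ be the
third vertices of the two faces at $uv$. If $p$ and $q$ are separated, then the
$4$-vertex $u$ is caressed. Otherwise, say that both are on the side of $u$. Then
$v$ has at least three foreign neighbors. So either $v$ is caressed, or $\{v\}$
is a side and $u$ is caressed. Thus each separated pair contains one of at most
$4t$ caressed vertices of $X$. Each vertex is in at most four pairs, and the
claim follows.

Apply Proposition~\ref{prop:double} $j=\lfloor\log_2 16t\rfloor+1$ times with
$\lambda=16t$. In the resulting system all weights are at least $2^j>16t$, so it
has no pairs. Hence $|P|\le16Ktj=O(t\log2t)$, and \eqref{eq:X} finishes the
proof.
\end{proof}

\subsection*{Exchanging two vertices}

To prove Proposition~\ref{prop:four}, we show that there are few irregular
vertices, and that a new one can be created wherever regular vertices of degree
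at least $5$ meet in a suitable way.

\begin{lemma}\label{lem:irregular}
If a non-trivial split caresses at most $L$ vertices, then the sum of $c(v)$ over
its irregular vertices is at most $7L$.
\end{lemma}

\begin{proof}
Consider a side $A$ containing $L_A$ caressed vertices. An untouched vertex of
$A$ forms a wheel with its link. So it lies in only one block of $T[A]$, and this
block contains all its neighbors. In particular, all cut-vertices of $T[A]$ are
touched. If a block contains an untouched vertex, then the touched vertices of
the block separate this vertex from the other side, so there are at least three
of them. Hence every block has at least two touched vertices, and at least three
unless it is an edge.

The incidence graph between the blocks of $T[A]$ and the touched vertices of $A$
is a tree. In it a vertex $v$ has degree $c(v)$, by
Observation~\ref{obs:basic}(1). So its leaves are the $L_A$ caressed vertices,
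and the degrees of its nodes of degree at least $3$ sum to at most $3L_A$. An
irregular vertex is a leaf, or has degree at least $3$, or has degree $2$ and is
adjacent to a block of degree at least $3$. So the irregular vertices of $A$
contribute at most $L_A+2\cdot3L_A$. Now add the bounds for the two sides.
\end{proof}

A \emph{fan} consists of a vertex $b$, its \emph{hub}, together with a foreign
interval $a_0\dots a_r$ of $b$ with $r\ge1$.

\begin{lemma}\label{lem:swap}
Consider a fan with hub $b$ and interval $a_0\dots a_r$ in a split $(A,B)$.
Suppose that the vertices of the fan and all their own neighbors are regular.
Then there is $a\in\{a_0,a_r\}$ such that exchanging the sides of $a$ and $b$
gives a split. Both $a$ and $b$ have degree at least $5$. In the new split, $a$,
$b$, or a former own neighbor of $a$ is irregular.
\end{lemma}

\begin{proof}
Say $b\in B$. The link of $b$ reads $b_0,a_0,\dots,a_r,b_1$ with $b_0,b_1\in B$,
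followed by a second foreign interval. Let $x$ be a vertex of that interval. Each
$a_i$ has two edges in $T[A]$, and they are bridges. So $T[A]-\{a_0,\dots,a_r\}$
has two components, one attached to $a_0$ and the other to $a_r$. By symmetry,
assume that $x$ is in the first. Let $a=a_0$, and let $a'$ be the own neighbor of
$a$ other than $a_1$.

The two components of $T[A]-a$ contain $x$ and $a_1$ respectively, and $b$ is
adjacent to both. So $(A\setminus\{a\})\cup\{b\}$ is connected.

Let $B_0\ni b_0$ and $B_1\ni b_1$ be the two components of $T[B]-b$. Take a path
of $T[A]$ from $a$ to $x$. It avoids $a_1$ and forms a cycle $Z$ with $b$. By the
cyclic order at $b$, the component $B_0$ lies in one region of $Z$, while $a_1$
and $B_1$ lie in the other. The link of $a$ reads $b_0,b,a_1,y,\dots$, where
$y\in B\setminus\{b\}$ because $a$ is regular. Since $y$ is adjacent to $a_1$, we
have $y\in B_1$. So $a$ is adjacent to both $B_0$ and $B_1$, and
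$(B\setminus\{b\})\cup\{a\}$ is connected. Thus the exchange gives a split. We
have also exhibited five distinct neighbors of each of $a$ and $b$.

In the new split, $a$ and $b$ are touched and have $d(a)-3$ and $d(b)-3$ own
neighbors. So we are done unless $d(a)=d(b)=5$. In that case their links are
$(b_0,b,a_1,y,a')$ and $(b_0,a,a_1,b_1,x)$. Hence $a',a,b,x$ are consecutive on
the link of $b_0$. As $b_0$ was regular, it has degree at least $4$, so
$a'\ne x$. Thus $a'$ is not adjacent to $b$. It has exactly one own neighbor in
the new split, and is irregular.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Let $W$ be the set of vertices of $Y$ whose degree is not $4$. By
Lemma~\ref{lem:irregular}, the sum in question is at most $7L+2|W|$. So it
suffices to show that $|W|\le20000L$. Suppose not. Then no split with touched set
$Y$ is trivial, since such a split caresses $|Y|-1$ vertices.

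Call a vertex of $Y$ \emph{large} if it has more than $216$ neighbors in $W$, and
\emph{small} otherwise. Large vertices belong to $W$ and $T[W]$ is planar, so
there are at most $|W|/36$ of them. Among all splits with touched set $Y$, choose
one with the largest number of small irregular vertices. Call a vertex of $Y$
\emph{bad} if
\begin{enumerate}[(a)]
\item it is irregular or large, or
\item it is regular and has an own neighbor of type (a), or
\item it belongs to $W$ and has a small irregular neighbor, or
\item it is the only foreign neighbor of some vertex.
\end{enumerate}
The sum of $c(v)$ over type (a) is at most $7L+|W|/18$. By
Observation~\ref{obs:basic}(2), the same quantity bounds the number of vertices
of type (b). There are at most $216\cdot7L$ vertices of type (c) and at most $L$
of type (d). A bad vertex that is not of type (a) has $c(v)=2$. Therefore
\[
\sum_{v\text{ bad}}c(v)\le3\Bigl(7L+\frac{|W|}{18}\Bigr)+2\cdot1513L
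=3047L+\frac{|W|}6 .
\]

A vertex $v$ is the hub of at most $c(v)$ fans. If $v$ lies in the interval of a
fan with hub $b$, then $b$ is next to an own neighbor of $v$ on the link of $v$.
This leaves at most $2c(v)$ such fans. So at most $9141L+|W|/2$ fans contain a
bad vertex. On the other hand, a regular vertex of $W$ has at least three foreign
neighbors in two intervals, so it is a hub. Hence there are at least $|W|-7L$
fans, and one of them contains no bad vertex.

The vertices of this fan and their own neighbors are regular and small. Exchange
two vertices $a$ and $b$ as in Lemma~\ref{lem:swap}. They remain touched. Every
other vertex of $Y$ remains touched, because $a$ and $b$ are not of type (d). No
further vertex becomes touched, because all neighbors of $a$ and $b$ were in $Y$.
So the touched set is still $Y$.

Both $a$ and $b$ are in $W$ and not of type (c). Hence no small irregular vertex
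is adjacent to them, and all small irregular vertices stay irregular.
Lemma~\ref{lem:swap} provides a new one, which contradicts the choice of the
split.
\end{proof}

\subsection*{Doubling the weights}

We now prove Proposition~\ref{prop:double}. Call a pair \emph{light} if its
weight is less than $2\theta$.

\paragraph{Proof sketch.}
We contract the triangulation until few vertices can be caressed. By
Proposition~\ref{prop:four}, all but $O(\lambda/\theta)$ pairs then lie along
$O(\lambda/\theta)$ paths of $4$-vertices. On a path with a light pair, we give
up that one pair and merge the others into a single pair. Finally we delete the
light pairs that remain.

\medskip
We may assume that $P\ne\emptyset$, so that $s:=\lambda/\theta\ge1$. Among all
pair systems with the same multiset of weights and with value at most $\lambda$,
take one with the fewest vertices. Let $X$ be its set of ends, and call a split
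\emph{admissible} if it touches all of $X$. Deleting pairs preserves (S1) and
(S2) and does not increase the value. By (S1), the pairs of any pair system can
be drawn without crossings, along edges or through their centers. Hence
\begin{equation}\label{eq:planar}
\text{any $m$ vertices contain at most $3m$ pairs.}
\end{equation}

No split separates more than $s$ pairs. It follows that
\begin{equation}\label{eq:ends}
\text{no split caresses more than $16s$ ends.}
\end{equation}
Indeed, if $m$ ends are caressed, then there is a CCI-partition whose independent
set $I$ consists of at least $m/4$ ends. This set meets at least $m/8$ pairs.
Distribute $I$ between the two sides uniformly at random. Each of these pairs is
separated with probability $1/2$, so $m/16\le s$.

If $T=K_4$ or some admissible split is trivial, then $|X|\le17s$.
By~\eqref{eq:planar}, deleting all light pairs then costs at most $102\lambda$,
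and we are done. From now on, $T\ne K_4$ and all admissible splits are
non-trivial.

\begin{claim}\label{cl:center}
In every admissible split, the following hold.
\begin{enumerate}
\item If $y\notin X$ is joined to an own neighbor $x$ by a contractible edge,
then $x$ or $y$ is a center.
\item Both vertices of the pair of a center $z$ are foreign neighbors of $z$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $x,y$ be as in (1), and contract $y$ into $x$, keeping all pairs and weights.
Condition (S2) holds by Lemma~\ref{lem:moves}(4). Every split of the contracted
graph extends to $T$ by putting $y$ with $x$, so the value does not increase.
Consider a center other than $x$ and $y$. If it is adjacent to both, then it
becomes a $3$-vertex and its pair becomes an edge. Otherwise its link is
unchanged, up to renaming $y$ as $x$. So if neither $x$ nor $y$ is a center, then
(S1) holds too, contrary to minimality.

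For (2), let $xx'$ be the pair of $z$ and suppose that $x$ is an own neighbor of
$z$. As $xx'$ is not an edge, $xz$ is contractible. Contract $z$ into $x$. The
pair $xx'$ becomes an edge and no longer needs a center. The vertex $x$ is an
end, so it was not a center. We reach the same contradiction.
\end{proof}

\begin{claim}\label{cl:few}
No admissible split caresses more than $64s$ vertices.
\end{claim}

\begin{proof}
By~\eqref{eq:ends} and Lemma~\ref{lem:moves}(1), there are at most $16s$ caressed
ends and at most $16s$ pinned vertices. By Claim~\ref{cl:center}(2), every center
is caressed or regular. A caressed center is pinned, for otherwise moving it to
the other side would contradict Claim~\ref{cl:center}(2).

Let $y$ be a caressed vertex that is neither an end nor pinned. Then $y$ is not a
center. Let $x_1y$ and $x_2y$ be two contractible edges. We can put $y$ on the
side of $x_i$ by Lemma~\ref{lem:moves}(2), so each $x_i$ is a center by
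Claim~\ref{cl:center}(1). Suppose that $x_i$ is regular in the given split. Its
foreign neighbors are ends, so $y$ is an own neighbor of $x_i$, and $\{x_i\}$ is
an own interval of $y$. As $y$ has only one own interval, $x_1$ and $x_2$ are not
both regular. Thus $y$ is adjacent to a pinned center. A center has at most two
neighbors that are not ends, so there are at most $32s$ such vertices $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:double}]
Fix an admissible split. Call a vertex \emph{plain} if it is a regular $4$-vertex
that belongs to no separated pair. Let $S$ be the sum of $c(v)$ over the touched
vertices that are not plain. By Proposition~\ref{prop:four} and
Claim~\ref{cl:few},
\[
S\le10^5\cdot64s+4s .
\]

By Observation~\ref{obs:basic}(1), the plain vertices of each side induce
disjoint paths. We call these paths \emph{ladders}. A ladder $v_1\dots v_k$
extends within its side to a path $v_0v_1\dots v_kv_{k+1}$, where $v_0$ and
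$v_{k+1}$ are touched and not plain. By Observation~\ref{obs:basic}(2), there are
at most $S$ ladders. All vertices of a ladder have the same two foreign neighbors
$p$ and $q$, its \emph{poles}, and these are also adjacent to $v_0$ and
$v_{k+1}$.

A ladder is \emph{long} if $k\ge3$. At most $3S$ touched vertices lie outside the
long ladders. The poles of a long ladder have degree at least $5$, so they are
neither centers nor plain. For a long ladder and $1\le i\le k$ we obtain two
facts.
\begin{itemize}
\item The only possible pairs containing $v_i$ are $v_{i-1}v_i$ and
$v_iv_{i+1}$. Indeed, $v_ip$ and $v_iq$ are separated, and a pair that is not an
edge would have a pole as its center, by Claim~\ref{cl:center}(2).
\item If $v_i$ is a center, then its pair is $pq$, again by
Claim~\ref{cl:center}(2).
\end{itemize}

We process, one after the other, the long ladders for which one of the edges
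$v_0v_1,\dots,v_kv_{k+1}$ is a light pair $e$. Delete all pairs among these $k+1$
edges, and let $w'$ be their total weight not counting $e$. If $w'>0$, add $w'$
to the weight of the pair $pq$, creating this pair if necessary. If $pq$ is newly
created and is not an edge, let $v_1$ be its center.

After this step $v_1,\dots,v_k$ are not ends, while $p$ and $q$ are touched and
are not centers. So (S1) and (S2) still hold. The two facts above remain true for
the unprocessed ladders.

We check that the step does not increase the value. Take any split. If it does
not separate $p$ and $q$, then it separated at least as much weight before the
step as it does now. Suppose that it separates $p$ and $q$. The only neighbors of
the ladder are $p,q,v_0,v_{k+1}$, and the last two are adjacent to both poles. So
both sides stay connected when $v_1,\dots,v_k$ are removed, and these vertices
can then be put back on arbitrary sides. Let their sides alternate, starting from
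$v_0$ and from $v_{k+1}$ and proceeding towards $e$. The resulting split
separates all the $k+1$ edges except possibly $e$, and no other pair is affected.
In the old system it separates at least as much weight as the given split does in
the new one.

Once all these ladders are processed, every light pair has both vertices outside
the long ladders. By~\eqref{eq:planar} there are at most $9S$ light pairs, and we
delete them. Counting also the pairs $e$, we have given up at most $10S$ light
pairs. Their total weight is at most $20S\theta=O(s\theta)=O(\lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

We paste copies of a gadget into triangles, as is done for other purposes
in~\cite{GW} and~\cite[Section 6]{CDKLV}. Every level of the construction carries
paths of $4$-vertices of the same total length. A split can caress most of such a
path only by missing one of the copies below it.

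Call a face \emph{mixed} in a split if it has vertices on both sides. A split is
\emph{full} if all faces are mixed, that is, if its dual cycle is Hamiltonian.

\begin{lemma}\label{lem:gadget}
There is a triangulation $Q$ with $18$ vertices, $32$ faces and an edge $pq$,
such that $Q$ has a full split but no full split separates $p$ and $q$.
\end{lemma}

\begin{proof}
Closing Tutte's fragment~\cite{Tutte46} with one vertex gives a Hamiltonian
$3$-connected cubic planar graph $H$ on $16$ vertices, with an edge $e$ that lies
on all its Hamiltonian cycles. Take a $K_4$ on $o,u_1,u_2,u_3$. Replace each of
$u_1,u_2$ by a copy of $H$ minus an end of $e$, with $e$ leading to $o$. The
other two dangling edges of each copy can be attached in either order, by
reflecting the copy. Choose the orders so that the cycle $ou_1u_3u_2$ extends to
a Hamiltonian cycle.

The result is a $3$-connected cubic planar graph on $32$ vertices. Each of its
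Hamiltonian cycles uses both copies of $e$, and so avoids $ou_3$. Let $Q$ be its
dual and $pq$ the edge dual to $ou_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a full split of $Q$, a face $F=pqv_0$, and an outer face different from $F$.
Then $Q$ has $15$ inner vertices and $30$ inner faces other than $F$. Let
$T_0=K_4$, which has a full split. For $k\ge1$ we obtain $T_k$ from $Q$ as
follows.
\begin{itemize}
\item In $F$, insert vertices $v_1,\dots,v_N$ with $N=30^k$, joining $v_i$ to
$v_{i-1}$, $p$ and $q$.
\item In each of the other $30$ inner faces, paste a copy of $T_{k-1}$ along its
outer triangle. Rotate the copy so that its full split agrees with that of $Q$ on
this triangle, up to the names of the sides.
\end{itemize}
In the full split of $Q$, the vertices $p,q$ are on one side and $v_0$ is on the
other. Putting every $v_i$ on the side of $v_0$ gives a full split of $T_k$. So
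the dual of $T_k$ is Hamiltonian.

The number $n_k$ of inner vertices of $T_k$ satisfies $n_0=1$ and
$n_k=15+30^k+30n_{k-1}$. Hence $n_k/30^k=k+1+15\sum_{j=1}^k30^{-j}$, which lies
between $k+1$ and $k+2$.

Let $y_k$ be the largest number of inner vertices of $T_k$ caressed by a split.
Let $x_k$ be the same maximum over the splits in which the outer face is mixed.
We prove by induction that
\[
x_k\le30^{k+1}-1\qquad\text{and}\qquad y_k\le2\cdot30^{k+1}.
\]
This is clear for $k=0$. Let $k\ge1$ and consider a split of $T_k$. A path that
leaves $Q$, or a copy of $T_{k-1}$, returns through the same triangle and can be
shortcut. So the restriction of the split to such a subgraph is again a split,
provided that the subgraph meets both sides.

\textbf{Case 1:} $Q$ meets both sides. A copy of $T_{k-1}$ in a mixed face of $Q$
has at most $x_{k-1}$ caressed inner vertices. A copy in any other face lies
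entirely on one side, because the other side is connected and meets $Q$. It
therefore has no caressed inner vertices. In total, at most
$15+30^k+30x_{k-1}\le2\cdot30^{k+1}$ inner vertices are caressed. If the outer
face is mixed, we can say more.
\begin{itemize}
\item Suppose that $p$ and $q$ are separated. Then $F$ is mixed. By
Lemma~\ref{lem:gadget} some face of $Q$ is not mixed, and it must be one of the
$30$ faces containing a copy. So at most $15+30^k+29x_{k-1}\le30^{k+1}-14$ inner
vertices are caressed.
\item Suppose that $p$ and $q$ are on the same side. The other side is connected,
so it meets the path $v_0\dots v_N$ in a possibly empty subpath. For $1\le i<N$,
the vertex $v_i$ is caressed only if exactly one of $v_{i-1},v_{i+1}$ lies on
this subpath. So at most five of $v_1,\dots,v_N$ are caressed, and the total is
at most $20+30x_{k-1}\le30^{k+1}-10$.
\end{itemize}

\textbf{Case 2:} $Q$ lies on one side. Then the outer face is not mixed, and the
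other side lies inside a single face of $Q$. So at most
$3+\max\{30^k,y_{k-1}\}\le2\cdot30^{k+1}$ inner vertices are caressed.

This completes the induction. Including the outer vertices, every split of $T_k$
caresses at most $60\cdot30^k+3$ vertices. Since $\log n=\Theta(k+1)$, the bound
on collinear sets follows from Observation~\ref{obs:collinear}.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:theta} and~\ref{cor:classes}}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
The edges between the sides of a split form a bipartite planar graph on the
touched vertices. So a dual cycle of length at least $\ell$ gives at least
$\ell/2$ touched vertices. Theorem~\ref{thm:lower} and
Observation~\ref{obs:collinear} now give $f(\ell)=\Omega(\ell/\log\ell)$.

For the upper bound, take the first $T_k$ with at least $\ell$ faces. It has
$\Theta(\ell)$ vertices, because the orders of consecutive graphs $T_k$ have
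bounded ratio. Now apply Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
By Theorem~\ref{thm:lower} and Observation~\ref{obs:collinear}, it suffices to
find a triangulation $T\supseteq G$ with a split touching every vertex.

In case (1), take a $4$-connected plane supergraph of $G$. In each non-triangular
face add a vertex adjacent to the whole boundary. This gives a $4$-connected
triangulation $T$, whose dual is cyclically $4$-edge-connected. By a well-known
consequence of Tutte's theorem~\cite{Tutte56}, every cyclically
$4$-edge-connected cubic planar graph has a cycle containing an end of every
edge. In the corresponding split, every edge of $T$ lies on a mixed face, so
every vertex is touched.

In case (2), a theorem of Kr\'ol~\cite{Krol} states that $G$ is a subgraph of a
triangulation $T$ with all degrees even. For $2$-connected bipartite graphs this
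is also~\cite[Observation 7]{CDKLV}. The dual of $T$ is a $3$-connected cubic
bipartite planar graph, so it is Hamiltonian by~\cite{OpenAI,Li}. A full split
touches every vertex.
\end{proof}

\section{Conclusion}

A free set of size $k$ allows one to remove all crossings from a straight-line
drawing while keeping $\sqrt k$ vertices in place~\cite[Lemma 1]{survey}. So the
$n$-vertex graphs of Corollary~\ref{cor:classes} can be untangled with
$\Omega(\sqrt{n/\log n})$ fixed vertices. This is within a factor
$O(\sqrt{\log n})$ of optimal, since some drawings of trees allow only
$O(\sqrt n)$ fixed vertices~\cite{BDHLMW}.

Conjecture~\ref{conj} does hold for triangulations without adjacent $4$-vertices,
and in particular for those of minimum degree $5$. There
Observation~\ref{obs:basic}(2) gives $2|R|\le\sum_{v\in Y\setminus R}c(v)$, so
Proposition~\ref{prop:four} suffices. The graphs $T_k$ have long paths of
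$4$-vertices, but they also have many separating triangles and are not
$3$-colorable. We do not know whether the logarithm is needed in
Corollary~\ref{cor:classes}.

\begin{question}
Does every $4$-connected planar graph on $n$ vertices have a collinear set of
size $\Omega(n)$? Does every $3$-colorable planar graph?
\end{question}

\end{document}
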